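\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem*{graphtheorem}{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\oo}{\mathcal{O}_F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\La}{\Lambda}

\begin{document}
\title[The zeta identity for $\PGL(3)$]{A Block Matrix Proof of the Zeta Identity for Complexes Arising from $\PGL(3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kang and Li expressed the zeta function of a finite quotient of the Bruhat--Tits building of $\PGL_3$ in terms of its Euler characteristic and of adjacency operators on its vertices and chambers. We give a short, self-contained proof of their theorem. The determinant identity behind it is read off from two products of $2\times 2$ block matrices, which are computed using only the incidence axioms of a finite projective plane.
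\end{abstract}
\maketitle

\section{Introduction}

The zeta function of a finite connected graph $X$ goes back to Ihara \cite{Ih}. It is the product
$$Z(X,u)=\prod_{[C]}(1-u^{l(C)})^{-1}$$
over the primitive cycles $C$ without backtracking or tail, taken up to the choice of starting point, where $l(C)$ is the number of edges of $C$. It can be computed from the adjacency matrix $A$ of the vertices, and also from the non-backtracking adjacency matrix $A_e$ of the directed edges.

\begin{graphtheorem}[Ihara \cite{Ih}, Hashimoto \cite{Ha}]
For a $(q+1)$-regular graph $X$ with Euler characteristic $\chi(X)$,
$$Z(X,u)=\frac{1}{\det(I-A_eu)}=\frac{(1-u^2)^{\chi(X)}}{\det(I-Au+qu^2I)}.$$
\end{graphtheorem}

Bass \cite{Ba} proved the second equality by multiplying block matrices made of the incidence matrices between vertices and edges; see also \cite{ST,FZ}. Hoffman \cite{Ho} later recast this argument in terms of the torsion of a complex.

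Zeta functions for $\PGL_3$ were studied by Deitmar and Hoffman \cite{DH}, and the analogue of the theorem above was found by Kang and Li \cite{KL1}. Our aim is to give it a proof as elementary as the one Bass gave for graphs.

Let $F$ be a nonarchimedean local field with ring of integers $\oo$, uniformizer $\pi$ and residue field of order $q$. Put $G=\PGL_3(F)$ and $K=\PGL_3(\oo)$, and let $\B$ be the building of $G$. Its vertex set is $G/K$, each of its directed edges has type $1$ or $2$, and the Hecke operator $A_i$ sums a function over the endpoints of the type $i$ edges leaving a vertex. Set
$$\sigma=\begin{pmatrix}&1&\\&&1\\ \pi&&\end{pmatrix},\qquad
t_2=\begin{pmatrix}&&\pi^{-1}\\&1&\\ \pi&&\end{pmatrix},\qquad
B=K\cap\sigma K\sigma^{-1}\cap\sigma^{-1}K\sigma,$$
and let $L_B$ be the Iwahori--Hecke operator of the double coset $Bt_2\sigma^2B$.

A discrete cocompact torsion-free subgroup $\G$ of $G$ gives a finite complex $X_\G=\G\backslash\B$, and the operators above act on $\G$-invariant functions. We use the terminology of \cite{KL1}. A \emph{cycle} is a closed edge path in $X_\G$ with a starting point, and cycles which differ only in their starting point are \emph{equivalent}. A cycle is a \emph{geodesic} if its lifts are shortest paths in the $1$-skeleton of $\B$, \emph{tailless} if no cycle freely homotopic to it has fewer edges, and \emph{primitive} if it is not a repetition of a shorter cycle. A cycle $C$ made of $n$ edges of type $i$ has \emph{algebraic length} $l_A(C)=in$. Define
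$$Z(X_\G,u)=\prod_{[C]}(1-u^{l_A(C)})^{-1},$$
with one factor for each equivalence class of primitive tailless geodesic cycles whose edges all have the same type.

\begin{maintheorem}[Kang--Li \cite{KL1}]
Suppose that $\G\subset G$ is discrete, cocompact and torsion-free, and that $\ord_\pi\det\G\subseteq3\Z$. Then
\begin{equation}\label{main}
Z(X_\G,u)=\frac{(1-u^3)^{\chi(X_\G)}}{\det(I-A_1u+qA_2u^2-q^3u^3I)\,\det(I+L_Bu)},
\end{equation}
where $\chi(X_\G)$ is the Euler characteristic of $X_\G$.
\end{maintheorem}

The statement in \cite{KL1} also assumes that the centralizer of each non-identity element of $\G$ is a torus. This assumption is known from \cite{KLW} to be unnecessary, and we do not make it.

There are three earlier approaches. The original proof \cite{KL1} counts cycles separately in each conjugacy class of $\G$. Kang, Li and Wang \cite{KLW} compute the eigenvalues of all the operators from the representation theory of $G$. The third approach is cohomological and descends from Bass and Hoffman. It was used by Kang and Li \cite{KL2} for Artin $L$-functions, by Kang and Yu \cite{KY} for $\PGL_n$, and by Kang and Wang \cite{KW} for complexes defined by axioms on their links. These three papers prove more general theorems than ours. For \eqref{main} itself, the argument of \cite{KL2,KW} is the simplest we know of, and it is the closest to the present one. It constructs a cochain complex on pointed simplices, with coboundary maps $d$ depending on $u$, together with maps $\delta$ which lower the degree. It then evaluates the determinant of $\Phi=(1-u^3)I+d\delta+\delta d$ in each of the three degrees. Finally it computes the alternating product of these determinants in a second way, through cohomology in \cite{KL2} and through Sylvester's identity in \cite{KW}.

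Our proof needs no cochain complex, no homotopy and no evaluation of $\Phi$. We compare all the determinants with a single operator on the type $1$ edges,
\begin{equation}\label{defM}
M=I+Nu+N^tu^2+qu^3I,
\end{equation}
where $N$ passes from an edge to the next edge around each chamber containing it. Write
\begin{equation}\label{defDelta}
\Delta=I-A_1u+qA_2u^2-q^3u^3I,
\end{equation}
let $L_E$ be the adjacency operator of type $1$ edges (see \S\ref{hecke}), and let $n_0,n_1,n_2$ be the numbers of vertices, edges and chambers of $X_\G$. We show that
\begin{align}
(1-u^3)^{n_1}\det(I+L_Bu)&=(1-u^3)^{n_2}\det M,\label{first}\\
(1-u^3)^{n_0}\det(I-L_Eu)\det(I-L_E^tu^2)&=\det M\,\det\Delta.\label{second}
\end{align}
Each formula comes from taking determinants in one identity between $2\times2$ block matrices. Since $Z(X_\G,u)^{-1}=\det(I-L_Eu)\det(I-L_E^tu^2)$, eliminating $\det M$ gives the theorem.

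The proof of \eqref{first} is Bass's argument, with the rotation of a chamber in place of the reversal of an edge. The new step is the factorization \eqref{key}, which gives \eqref{second}. Two of its blocks have counterparts in \cite{KL2}: the block $S-uT$ is, up to sign, the type $1$ part of the coboundary $d_0$ there, and $S^t+qu^2T^t$ plays the role of $\delta_1$. The expression of $Z(X_\G,u)$ through $L_E$ is due to \cite{KL1}, following \cite{Ha}; we include a direct proof.

We proceed as follows. In \S2 we describe the building and its operators in terms of lattices. The incidence operators of $X_\G$ and their relations are given in \S3, and \S4 converts the Euler product into determinants. The two matrix identities and the Main Theorem are proved in \S5.

\section{Edges, chambers and geodesics in $\B$}

\subsection{The neighbors of a vertex}\label{local}
We use the standard lattice model of $\B$; see \cite{Ga}. The vertex $gK$ is the homothety class of the lattice $g\oo^3$, and its type is $\ord_\pi\det g$ modulo $3$. We write $x\to y$, and call $(x,y)$ a \emph{type $1$ edge}, if $x=[\La]$ and $y=[\La']$ for a sublattice $\La'\subset\La$ of index $q$. Such an edge raises the type by $1$. The type $2$ edges are the reverses of the type $1$ edges. A chamber is a set of three mutually adjacent vertices, and these can always be arranged as $x\to y\to z\to x$. The ordered triple $(x,y,z)$ is then called a \emph{directed chamber}. Each chamber carries three directed chambers.

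The neighbors of a vertex $y=[\La]$ correspond to the nonzero proper subspaces of $\La/\pi\La$, that is, to the points and lines of a projective plane of order $q$. The points are the vertices $x$ with $x\to y$, and the lines are the vertices $z$ with $y\to z$. The point $x$ lies on the line $z$ exactly when $(x,y,z)$ is a directed chamber. Therefore:
\begin{itemize}
\item[(P1)] $q^2+q+1$ type $1$ edges start at each vertex, and as many end there;
\item[(P2)] each edge lies in $q+1$ chambers;
\item[(P3)] if $x\to y$ and $x'\to y$ with $x\ne x'$, there is exactly one $z$ such that $(x,y,z)$ and $(x',y,z)$ are both directed chambers.
\end{itemize}

\subsection{Adjacency operators}\label{hecke}
The Hecke operators of $K\diag(1,1,\pi)K$ and $K\diag(1,\pi,\pi)K$ act on functions of a vertex by
$$A_1f(x)=\sum_{y:\,x\to y}f(y),\qquad A_2f(x)=\sum_{y:\,y\to x}f(y).$$
Call a path of type $1$ edges \emph{straight} if no three consecutive vertices on it form a chamber. The operator $L_E$ acts on functions of a type $1$ edge by
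$$L_Ef(x,y)=\sum_{z:\ x\to y\to z\ \text{straight}}f(y,z).$$

Let $v_i=\sigma^iK$. The group $G$ is transitive on directed chambers and $B$ is the stabilizer of $(v_0,v_1,v_2)$, so we identify $gB$ with $(gv_0,gv_1,gv_2)$. By definition, $L_Bf(gB)$ is the sum of $f(gg'B)$ over the cosets $g'B\subset Bt_2\sigma^2B$. We check its combinatorial description, which is stated in \cite{KL1}.

\begin{lemma}\label{LB}
We have $L_Bf(x,y,z)=\sum_{w}f(z,w,y)$, where $w$ runs over the $q$ vertices other than $x$ which form a chamber with $y$ and $z$.
\end{lemma}

\begin{proof}
By $G$-equivariance we may take $(x,y,z)=(v_0,v_1,v_2)$. In the standard basis of $F^3$, the vertices $v_1$ and $v_2$ are the classes of $\langle e_1,e_2,\pi e_3\rangle$ and $\langle e_1,\pi e_2,\pi e_3\rangle$. The element $t_2$ exchanges $e_1$ with $\pi e_3$ and fixes $e_2$, so it fixes $v_1$ and $v_2$ and moves $v_0$. Hence the cosets in $Bt_2\sigma^2B$ are the directed chambers $(v_2,bt_2v_0,v_1)$ with $b\in B$, and each $bt_2v_0$ is one of the vertices $w$. For $a\in\oo$, the map which sends $e_1$ to $e_1+a\pi e_3$ and fixes $e_2,e_3$ lies in $B$. It takes $t_2v_0$ to the class of $\langle\pi^{-1}e_1+ae_3,e_2,\pi e_3\rangle$. As $a$ varies modulo $\pi$ these are $q$ distinct vertices, so every $w$ occurs.
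\end{proof}

\subsection{Straight paths}
Let $d$ be the distance in the $1$-skeleton of $\B$.

\begin{lemma}\label{straight}
If $x_0\to x_1\to\cdots\to x_n$ is straight, then $d(x_0,x_n)=n$.
\end{lemma}

\begin{proof}
Represent the $x_i$ by lattices $\La_0\supset\La_1\supset\cdots\supset\La_n$, each of index $q$ in the preceding one. We have $\pi\La_{i-1}\not\subset\La_{i+1}$, since otherwise $x_{i+1}\to x_{i-1}$. So multiplication by $\pi$ induces a nonzero, hence bijective, map from $\La_{i-1}/\La_i$ to $\La_i/\La_{i+1}$. It follows that $\pi^{n-1}$ does not annihilate $\La_0/\La_n$. This module has order $q^n$, so it is isomorphic to $\oo/\pi^n\oo$.

Any path with $m$ edges from $x_0$ to $x_n$ gives an integer $k$ such that $\pi^m\La_0\subset\pi^k\La_n\subset\La_0$. Since $\La_0/\La_n$ is cyclic, $\La_n\not\subset\pi\La_0$, and so $k\ge0$. Then $\pi^m$ annihilates $\La_0/\La_n$, which forces $m\ge n$.
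\end{proof}

\section{Incidence operators on $X_\G$}

\subsection{Functions on the quotient}\label{quotient}
From now on $\G$ is as in the Main Theorem. The setwise stabilizer in $G$ of a simplex is compact, so its intersection with $\G$ is finite, and therefore trivial. Thus $\B\to X_\G$ is a covering. The simplices of $X_\G$ are the $\G$-orbits of simplices of $\B$; we do not require them to be determined by their vertices. We have $\chi(X_\G)=n_0-n_1+n_2$.

Let $V_0$, $V_1$ and $V_2$ be the spaces of $\G$-invariant complex functions on the vertices, the type $1$ edges and the directed chambers of $\B$. Their dimensions are $n_0$, $n_1$ and $3n_2$. We regard operators between these spaces as matrices, using the characteristic functions of the orbits as bases.

Define $S,T\colon V_0\to V_1$, $P\colon V_1\to V_2$ and $R\colon V_2\to V_2$ by
\begin{align*}
Sf(x,y)&=f(x), & Pf(x,y,z)&=f(y,z),\\
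Tf(x,y)&=f(y), & Rf(x,y,z)&=f(z,x,y).
\end{align*}
Each of these is the pull-back along a $\G$-equivariant map. As $\G$ acts freely, a fiber of that map projects bijectively onto the corresponding fiber in the quotient. So the transposes are given by summing over fibers in $\B$:
$$S^tf(x)=\sum_yf(x,y),\qquad T^tf(y)=\sum_xf(x,y),\qquad P^tf(y,z)=\sum_xf(x,y,z).$$
The matrix $R$ is that of a permutation with $n_2$ cycles, all of length $3$. Hence
\begin{equation}\label{R}
R^3=I,\qquad R^t=R^2,\qquad\det(I-uR)=(1-u^3)^{n_2}.
\end{equation}
Finally, put $N=P^tR^2P$, so that $N^t=P^tRP$. Explicitly,
\begin{equation}\label{N}
Nf(x,y)=\sum_zf(y,z),\qquad N^tf(x,y)=\sum_zf(z,x),
\end{equation}
where both sums are over the $z$ for which $(x,y,z)$ is a directed chamber.

\subsection{Relations among the operators}
The following lemma contains all the counting that is needed for \eqref{first} and \eqref{second}.

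\begin{lemma}\label{relations}
The following relations hold.
\begin{itemize}
\item[(a)] $A_1=S^tT$, \ $A_2=T^tS$, \ $L_E=TS^t-N$, \ and \ $L_B=(PP^t-I)R$.
\item[(b)] $S^tS=T^tT=(q^2+q+1)I$ \ and \ $P^tP=(q+1)I$.
\item[(c)] $NS=(q+1)T$, \ $N^tT=(q+1)S$, \ and \ $NT=N^tS$.
\item[(d)] $NN^t=TT^t+qI$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The first two formulas restate the definitions. Next, $TS^tf(x,y)$ is the sum of $f(y,z)$ over all $z$ with $y\to z$, and $Nf(x,y)$ consists of the terms for which $x\to y\to z$ is not straight. Lastly, $PP^tRf(x,y,z)$ is the sum of $f(z,w,y)$ over all $w$ which form a chamber with $y$ and $z$, and $Rf(x,y,z)$ is the term $w=x$. Now apply Lemma \ref{LB}.

(b) These are (P1) and (P2).

(c) By \eqref{N} and (P2), $NSf(x,y)=(q+1)f(y)$ and $N^tTf(x,y)=(q+1)f(x)$. Both $NTf(x,y)$ and $N^tSf(x,y)$ equal $\sum_zf(z)$, with $z$ as in \eqref{N}.

(d) By \eqref{N}, $NN^tf(x,y)$ is the sum of $f(x',y)$ over the pairs $(z,x')$ such that $(x,y,z)$ and $(x',y,z)$ are directed chambers. The vertex $x'=x$ occurs $q+1$ times by (P2), and every other $x'$ with $x'\to y$ occurs once by (P3). In $TT^tf(x,y)$ each $x'$ with $x'\to y$ occurs once.
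\end{proof}

\begin{remark}
Relation (d) is the classical equation for the incidence matrix of a projective plane, written at all vertices at once.
\end{remark}

\section{The edge zeta function of $X_\G$}

\subsection{Tailless cycles}
Let $C$ be a cycle in $X_\G$ made of $n\ge1$ edges of type $1$. Repeat it indefinitely in both directions and lift the result to $\B$. This gives a path $(x_i)_{i\in\Z}$ and an element $\g\in\G$ with $x_{i+n}=\g x_i$ for all $i$. We call $C$ \emph{straight} if this infinite path is straight.

\begin{proposition}\label{tailless}
The cycle $C$ is a tailless geodesic if and only if it is straight.
\end{proposition}

\begin{proof}
The hypothesis on $\det\G$ says that $\g$ preserves the types of vertices, so $n\ge3$. Suppose that $x_{i-1},x_i,x_{i+1}$ form a chamber. Start $C$ at the image of $x_{i-1}$ and replace its first two edges by the third side of this chamber. The result is shorter than $C$ and freely homotopic to it, so $C$ is not tailless.

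Conversely, suppose that $C$ is straight. It is a geodesic by Lemma \ref{straight}. A cycle with $m$ edges which is freely homotopic to $C$ lifts to a path from some vertex $y$ to $\g y$. For all $k\ge1$, Lemma \ref{straight} and the triangle inequality give
$$kn=d(x_0,\g^kx_0)\le2d(x_0,y)+km.$$
Letting $k\to\infty$ we get $m\ge n$, so $C$ is tailless.
\end{proof}

\subsection{The Euler product as a determinant}

\begin{proposition}\label{euler}
As formal power series,
$$Z(X_\G,u)=\frac{1}{\det(I-L_Eu)\det(I-L_E^tu^2)}.$$
\end{proposition}

\begin{proof}
Let $e,e'$ be type $1$ edges of $X_\G$. At most one lift of $e'$ starts at a given vertex of $\B$. So the $(e,e')$ entry of $L_E$ is $1$ if $e$ followed by $e'$ is a path with a straight lift, and is $0$ otherwise. Hence $\Tr L_E^n$ is the number of straight cycles with $n$ edges. Each straight cycle is a repetition of a unique primitive straight cycle $C$, and the class $[C]$ has $l_A(C)$ members. Summing over these classes, we find
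$$-\log\det(I-L_Eu)=\sum_{n\ge1}\frac{\Tr L_E^n}{n}u^n=\sum_{[C]}\sum_{k\ge1}\frac{u^{k\,l_A(C)}}{k}=\log\prod_{[C]}(1-u^{l_A(C)})^{-1}.$$
By Proposition \ref{tailless}, the cycles of type $1$ therefore contribute $\det(I-L_Eu)^{-1}$ to $Z(X_\G,u)$. Reversal is a bijection from the primitive tailless geodesic cycles of type $1$ to those of type $2$. It respects equivalence and doubles the algebraic length. So the cycles of type $2$ contribute $\det(I-L_Eu^2)^{-1}=\det(I-L_E^tu^2)^{-1}$.
\end{proof}

\section{The proof of the Main Theorem}

Let $M$ and $\Delta$ be as in \eqref{defM} and \eqref{defDelta}. All matrices below have entries in $\Z[u]$. We shall use the elementary rule
\begin{equation}\label{schur}
\det\begin{pmatrix}a&b\\c&I\end{pmatrix}=\det(a-bc).
\end{equation}

\subsection{From chambers to edges}

\begin{proposition}\label{chambers}
$(1-u^3)^{n_1}\det(I+L_Bu)=(1-u^3)^{n_2}\det M$.
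\end{proposition}

\begin{proof}
On $V_2\oplus V_1$ we have
$$\begin{pmatrix}I-uR&P\\-uP^tR&I\end{pmatrix}
\begin{pmatrix}I&-(I+uR+u^2R^2)P\\0&(1-u^3)I\end{pmatrix}
=\begin{pmatrix}I-uR&0\\-uP^tR&M^t\end{pmatrix}.$$
Indeed, the upper right block of the product vanishes because $R^3=I$. By the definition of $N$ and Lemma \ref{relations}(b), the lower right block is
$$P^t(uR+u^2R^2+u^3I)P+(1-u^3)I=uN^t+u^2N+(1+qu^3)I=M^t.$$
By \eqref{schur} and Lemma \ref{relations}(a), the first factor has determinant $\det(I-uR+uPP^tR)=\det(I+L_Bu)$. The other two matrices are block triangular, and \eqref{R} gives the result.
\end{proof}

\subsection{From edges to vertices}
By Lemma \ref{relations}(a) and (d), the operators $I-L_Eu$, $I-L_E^tu^2$ and $M$ differ from $I+uN$, $I+u^2N^t$ and $(I+uN)(I+u^2N^t)$, respectively, by terms which factor through $V_0$. One additional block row and column accounts for all three differences.

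\begin{proposition}\label{edges}
$(1-u^3)^{n_0}\det(I-L_Eu)\det(I-L_E^tu^2)=\det M\,\det\Delta$.
\end{proposition}

\begin{proof}
We claim that on $V_1\oplus V_0$
\begin{equation}\label{key}
\begin{pmatrix}I+uN&uT\\S^t&I\end{pmatrix}
\begin{pmatrix}I+u^2N^t&-S\\-u^2T^t&I\end{pmatrix}
\begin{pmatrix}I&S-uT\\0&(1-u^3)I\end{pmatrix}
=\begin{pmatrix}M&0\\S^t+qu^2T^t&\Delta\end{pmatrix}.
\end{equation}
Since $L_E=TS^t-N$, rule \eqref{schur} shows that the first two factors have determinants $\det(I-L_Eu)$ and $\det(I-L_E^tu^2)$. The third has determinant $(1-u^3)^{n_0}$. So the proposition follows from \eqref{key}, which we now check using parts (a)--(d) of Lemma \ref{relations}.

The four blocks of the product of the first two factors are
\begin{align*}
(I+uN)(I+u^2N^t)-u^3TT^t&=M&&\text{by (d)},\\
-(I+uN)S+uT&=-(S+quT)&&\text{by (c)},\\
S^t+u^2(NS)^t-u^2T^t&=S^t+qu^2T^t&&\text{by (c)},\\
-S^tS+I&=-(q^2+q)I&&\text{by (b)}.
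\end{align*}
Thus the left hand side of \eqref{key} equals
$$\begin{pmatrix}M&-(S+quT)\\S^t+qu^2T^t&-(q^2+q)I\end{pmatrix}
\begin{pmatrix}I&S-uT\\0&(1-u^3)I\end{pmatrix},$$
and its first block column is as claimed. By (c),
\begin{align*}
M(S-uT)&=(1+qu^3)(S-uT)+uNS+u^2(N^tS-NT)-u^3N^tT\\
&=(1+qu^3)(S-uT)+(q+1)(uT-u^3S)\\
&=(1-u^3)(S+quT),
\end{align*}
so the upper right block is $0$. By (a) and (b), the lower right block is
\begin{align*}
&(S^t+qu^2T^t)(S-uT)-(q^2+q)(1-u^3)I\\
&\qquad=(q^2+q+1)(1-qu^3)I-A_1u+qA_2u^2-(q^2+q)(1-u^3)I\\
&\qquad=I-A_1u+qA_2u^2-q^3u^3I=\Delta.\qedhere
\end{align*}
\end{proof}

\subsection{Conclusion of the proof}
Multiply the formula of Proposition \ref{chambers} by $\det\Delta$ and apply Proposition \ref{edges}. This gives
$$\det\Delta\,\det(I+L_Bu)=(1-u^3)^{n_0-n_1+n_2}\det(I-L_Eu)\det(I-L_E^tu^2).$$
By Proposition \ref{euler}, the right hand side is $(1-u^3)^{\chi(X_\G)}/Z(X_\G,u)$. This proves \eqref{main}. \qed

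\end{document}
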